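\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathbb R}^2}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{f_\eps}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Le}{\mathcal{L}_\eps}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Gyrokinetic limit in a bounded domain]{The gyrokinetic limit for the Vlasov-Poisson system in a bounded domain: edge currents and the wall law}
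\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the limit of large magnetic field for the 2D Vlasov-Poisson system, with or without point charges, in a bounded domain with a reflecting wall. For large, ill-prepared data and for all times, the limits solve the Euler equation or the vortex-wave system, with no defect measure and with a nonlocal boundary condition: the plasma that drifts into the wall reappears, at the same instant, at the next point of the wall having the same electric potential. The limit problem conserves the energy and all Casimirs, and its solutions are unique under a transversality condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The gyrokinetic limit in the presence of a wall}

Let $\Omega\subset\RR$ be a smooth bounded domain, with boundary $\Gamma$ and outward normal $n$. It need not be convex or simply connected. We study the limit $\eps\to0$ in the system
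\begin{equation}\label{syst:VP}
\begin{cases}
\displaystyle \dt \fe+\frac{v}{\eps}\cdot \nabla_x \fe+\Big(\frac{v^\perp}{\eps^2}+\frac{E_\eps}{\eps}\Big)\cdot \nabla_v \fe=0,& (x,v)\in \Omega\times \RR,\\[6pt]
\fe(t,x,v)=\fe(t,x,v-2(v\cdot n)n),& (x,v)\in\Gamma\times\RR,\\[3pt]
\displaystyle \dot\xi_{\eps,i}=\frac{\eta_{\eps,i}}{\eps},\quad
\dot\eta_{\eps,i}=\gamma_i\Big(\frac{\eta_{\eps,i}^\perp}{\eps^2}+\frac{F_{\eps,i}}{\eps}\Big),& 1\leq i\leq N,
\end{cases}
\end{equation}
where $(x_1,x_2)^\perp=(-x_2,x_1)$. It describes a plasma of density $\rho_\eps=\int\fe\,dv$ and $N\geq0$ point charges $\gamma_i>0$, in a strong uniform magnetic field, inside a vessel with a specularly reflecting wall. The fields generated by a density $\rho$ and by charges located at $\xi=(\xi_1,\dots,\xi_N)$ are
\begin{equation}\label{def:fields}
\begin{gathered}
\phi(x)=\int_\Omega G(x,y)\rho(y)\,dy+\sum_{i}\gamma_iG(x,\xi_i)+\phi_\ext(x),\qquad E=-\nabla\phi,\\
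F_i=(E-L_i)(\xi_i),\qquad\text{where } L_i(x)=\gamma_i\frac{x-\xi_i}{|x-\xi_i|^2}.
\end{gathered}
\end{equation}
Those generated by $(\rho_\eps,\xi_\eps)$ carry an index $\eps$. The potential $\phi_\ext\in C^\infty(\Ob)$ is given, and $G(x,y)=-\ln|x-y|+H(x,y)$ is one of the following kernels:
\begin{itemize}
\item[(N)] the Neumann function: $-\Delta_xG=2\pi(\delta_y-|\Omega|^{-1})$, $\partial_nG=0$, $\int G\,dx=0$;
\item[(D)] the Dirichlet Green function: $-\Delta_xG=2\pi\delta_y$, $G=0$ on $\Gamma$;
\item[(F)] the kernel of the whole plane: $H=0$.
\end{itemize}
With a suitable $\phi_\ext$, they correspond to a wall on which the normal field is prescribed, to a wall on which the potential is prescribed, and to a wall with no electrostatic effect. We allow $N\geq1$ in case (N), where the charges are repelled by their images and never reach $\Gamma$. In cases (D) and (F) we take $N=0$.

\medskip

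Let us first recall what is known when there is no wall. For $N=0$ the density converges to a solution of the Euler equation $\dt\rho+E^\perp\cdot\nabla\rho=0$. This is due to Golse and Saint-Raymond \cite{golse-sr}, up to a defect measure, and to Saint-Raymond \cite{SR-02}; see also Brenier \cite{brenier} and Miot \cite{miot-16}. Point charges were added to the Vlasov-Poisson system by Caprino and Marchioro \cite{caprino-marchioro}, and the expected limit is then the vortex-wave system of Marchioro and Pulvirenti \cite{marchioro-pulvirenti}. Miot \cite{miot-19}, for one charge, and Wu \cite{wu-23}, for several charges, obtained a weak form of that system with a defect measure. In a domain with boundary, the Cauchy problem at fixed $\eps$ has been much studied: see \cite{weckler,mischler} for weak solutions, \cite{guo,hwang-velazquez} for classical ones and \cite{wu-26} for point charges. On the other hand, we know of no result on the limit $\eps\to0$ in a vessel, although this limit is meant to describe confined plasmas.

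The main issue is to find the boundary condition. The slip condition of fluid mechanics is not available. Indeed, the velocity $u=E^\perp$ is already determined by \eqref{def:fields}, and $u\cdot n$ vanishes only if the wall is an equipotential. In general the drift pushes the plasma into the wall along some arcs and away from it along others, whereas no particle of \eqref{syst:VP} ever leaves $\Omega$. We will show that the limit system is
\begin{equation}\label{syst:limit}
\begin{cases}
\dt\rho+E^\perp\cdot\nabla\rho=0&\text{in }\Omega,\\
\dot\xi_i=F_i^\perp,&1\leq i\leq N,\\
\rho(t,\Pi_t(s))=\rho(t,s)&\text{at the points $s\in\Gamma$ where }E^\perp\cdot n>0.
\end{cases}
\end{equation}
Here $\Pi_t(s)$ is the first point having the same potential as $s$ that one meets when following $\Gamma$ from $s$, with $\Omega$ on the right. We call the last line of \eqref{syst:limit} the \emph{wall law}. It is nonlocal, and it is nonlinear since $\Pi_t$ depends on the solution.

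\medskip

The mechanism is as follows. A particle whose Larmor circle cuts $\Gamma$ skips along the wall at a speed of order $1/\eps$. These particles have a total mass of order $\eps$. They are invisible in the limit density, but they carry a flux of order one. For a single particle in a given smooth field, this picture is familiar in physics. The area enclosed by a skipping arc is an adiabatic invariant \cite{robnik-berry,berglund-kunz}, and the edge channels of the quantum Hall effect follow the equipotentials \cite{halperin,beenakker}. In \eqref{syst:VP}, however, the field is only bounded in $H^1$ away from the charges, and it oscillates at the cyclotron frequency. The potential of the wall may have infinitely many critical points, and we do not know that the magnetic moment is conserved in the bulk. We therefore do not follow trajectories. We derive a stationary kinetic equation in a boundary layer, integrate it exactly, and match its solution with the trace of $\rho$.

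\subsection{Some notations}

\textbullet\ We orient $\Gamma$ by the unit tangent $\tau$ such that $\tau^\perp=n$, and we identify a point of $\Gamma$ with its arclength coordinate $s$. We write $\Phi=\phi|_\Gamma$ and $u=E^\perp$, so that
\begin{equation}\label{eq:un}
u\cdot n=E\cdot\tau=-\partial_s\Phi\quad\text{on }\Gamma.
\end{equation}

\textbullet\ We denote by $\GG$ the operator with kernel $G$, and we use the following classical facts. The kernel $G$ is symmetric and bounded below, $H$ is smooth on $\Omega\times\Ob$, and
\begin{gather}
|G(x,y)|\leq C(1+|\ln|x-y||),\quad |D^kG(x,y)|\leq C|x-y|^{-k}\quad(k=1,2),\label{ineq:kernel}\\
\|\GG\rho\|_{H^2(\Omega)}\leq C\|\rho\|_{L^2(\Omega)},\qquad
\|\GG\rho\|_{W^{1,4/3}(\Omega)}\leq C\|\rho\|_{(W^{1,4}(\Omega))'}.\label{ineq:elliptic}
\end{gather}
In case (N), $H(x,x)\to+\infty$ as $x\to\Gamma$.

\textbullet\ The regular parts $\widetilde E$ and $\widetilde F_i$ of the fields are defined by
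\begin{equation}\label{def:reg}
E=\widetilde E+\sum_iL_i,\qquad \gamma_iF_i=\gamma_i\widetilde F_i-\int_\Omega\rho L_i\,dx.
\end{equation}
Thus $\widetilde F_i$ depends on $\rho$ only through the smooth kernel $H$. The electric energy is
\begin{multline*}
\mathcal E(\rho,\xi)=\int_\Omega\Big(\frac12\GG\rho+\sum_i\gamma_iG(\cdot,\xi_i)+\phi_\ext\Big)\rho\,dx\\
+\frac12\sum_{i\neq j}\gamma_i\gamma_jG(\xi_i,\xi_j)+\sum_i\Big(\frac{\gamma_i^2}{2}H(\xi_i,\xi_i)+\gamma_i\phi_\ext(\xi_i)\Big).
\end{multline*}

\textbullet\ We write the first line of \eqref{syst:VP} as $\Le\fe=0$, and we set $\R_+=[0,+\infty)$. The constants $C$ do not depend on $\eps\in(0,1)$. They may depend on the data and on the time interval $[0,T]$ under consideration.

\subsection{Statements of the results}

\begin{definition}\label{def:weak}
We say that $(\fe,\xi_\eps,\eta_\eps)$ is a global weak solution of \eqref{syst:VP} if the following properties hold. The function $\fe\geq0$ is weakly-$\ast$ continuous in time with values in $L^\infty(\Omega\times\RR)$. Its $L^1$ and $L^\infty$ norms, and the total energy
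$$\frac12\iint|v|^2\fe\,dx\,dv+\frac12\sum_i|\eta_{\eps,i}|^2+\mathcal E(\rho_\eps,\xi_\eps),$$
never exceed their initial values. The $\xi_{\eps,i}(t)$ are distinct points of $\Omega$, $\rho_\eps L_{\eps,i}\in L^1_\loc(\R_+,L^1(\Omega))$, and the last line of \eqref{syst:VP} holds in integral form. Finally,
\begin{equation}\label{eq:weak}
\Big[\iint\fe\psi\,dx\,dv\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\iint\fe\,\Le\psi\,dx\,dv\,dt
\end{equation}
for all $t_0<t_1$ and all $\psi\in C^1_c(\R_+\times\Ob\times\RR)$ satisfying the reflection condition.
\end{definition}

Our results apply to every family of such solutions, however they are obtained. The usual construction is by smoothing the kernel, see \cite{weckler,mischler}. The magnetic term does not affect it, and the uniform integrability needed to pass to the limit in the forces $F_i$ is given by the argument of Lemma \ref{lemma:virial} below.

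We assume that the initial data satisfy
\begin{equation}\label{hyp:bound}
\sup_{0<\eps<1}\Big(\|\fe^0\|_{L^\infty}+\iint(1+|v|^2)\fe^0\,dx\,dv+|\eta_\eps^0|\Big)<+\infty
\end{equation}
and, as $\eps\to0$,
\begin{equation}\label{hyp:conv}
\rho_\eps^0\rightharpoonup\rho^0\in L^\infty(\Omega)\text{ in }\mathcal D'(\Omega),\qquad \xi_\eps^0\to\xi^0,
\end{equation}
where the $\xi_i^0$ are distinct points of $\Omega$. There is no assumption of smallness, regularity or isotropy in $v$, and the plasma may touch the wall and the charges.

\medskip

We next give a meaning to the wall law for a rough potential.

\begin{definition}\label{def:wall}
Let $\Phi\in C(\R_+\times\Gamma)\cap L^\infty_\loc(\R_+,H^1(\Gamma))$, and let $\mu=|\partial_s\Phi|\,ds\,dt$. We call $(t,s)$ an outflow point if $\partial_s\Phi(t,s)<0$, and an inflow point if $\partial_s\Phi(t,s)>0$. For an outflow point, $\Pi_t(s)$ is the first point after $s$, in the direction $\tau$, at which $\Phi(t,\cdot)$ takes the value $\Phi(t,s)$ again. A function $w\in L^\infty(\mu)$ \emph{satisfies the wall law} if
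$$w(t,\Pi_t(s))=w(t,s)\quad\text{for $\mu$-almost every outflow point }(t,s).$$
\end{definition}

\begin{remark}\label{rem:area}
At fixed $t$, the area formula for absolutely continuous functions reads
\begin{equation}\label{eq:area}
\int_\Gamma\alpha(s)|\partial_s\Phi|\,ds=\int_\R\sum_{\Phi(s)=\ell}\alpha(s)\,d\ell.
\end{equation}
Hence almost every level set is finite and consists of points where $\partial_s\Phi$ exists and is not zero. Outflow and inflow points alternate along such a level set. It follows that $\Pi$ is, up to null sets, a $\mu$-preserving bijection from the outflow set onto the inflow set. The functions satisfying the wall law therefore form a weakly-$\ast$ closed subalgebra of $L^\infty(\mu)$, stable under composition with continuous functions, and each of them satisfies
\begin{equation}\label{eq:noflux}
\int_\Gamma w\,u\cdot n\,ds=0\quad\text{for a.e. }t.
\end{equation}
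\end{remark}

The equation $\dt w+u\cdot\nabla w=S$, with initial datum $w^0$ and trace $w_\Gamma$, is understood through Green's formula
\begin{multline}\label{eq:green}
\int_0^\infty\!\!\int_\Omega\big(w(\dt\Psi+u\cdot\nabla\Psi)+S\Psi\big)\,dx\,dt+\int_\Omega w^0\Psi(0)\,dx\\
=\int_0^\infty\!\!\int_\Gamma w_\Gamma\Psi\,u\cdot n\,ds\,dt.
\end{multline}

\begin{definition}\label{def:solution}
Let $\rho\in L^\infty(\R_+\times\Omega)\cap C(\R_+,L^2(\Omega))$, and let $\xi_i\in C^1(\R_+,\Omega)$ be distinct at all times. We say that $(\rho,\xi)$ is a solution of \eqref{syst:limit} if $\dot\xi_i=F_i^\perp$, and if there is a bounded function $\rho_\Gamma$ satisfying the wall law such that \eqref{eq:green} holds with $(w,S,w^0,w_\Gamma)=(\rho,0,\rho(0),\rho_\Gamma)$ for all $\Psi\in C^1_c(\R_+\times\Ob)$.
\end{definition}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $(\fe,\xi_\eps,\eta_\eps)$ be global weak solutions of \eqref{syst:VP} whose initial data satisfy \eqref{hyp:bound} and \eqref{hyp:conv}. Every sequence $\eps\to0$ has a subsequence along which, for all $T>0$,
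$$\rho_\eps\to\rho\ \text{ in }C([0,T],L^2(\Omega)\text{-weak}),\qquad \xi_\eps\to\xi\ \text{ uniformly on }[0,T].$$
The limit $(\rho,\xi)$ is a global solution of \eqref{syst:limit} with initial datum $(\rho^0,\xi^0)$.
\end{theorem}

The next theorem identifies the edge current. It also shows that the wall law dissipates nothing and that no further boundary condition is needed.

\begin{theorem}\label{thm:structure}
Let $(\rho,\xi)$ be a solution of \eqref{syst:limit}, with $\rho$ extended by zero outside $\Omega$.

\textbullet\ We have $\dt\rho+\nabla\cdot(\rho u+J\tau\,\delta_\Gamma)=0$ in $\mathcal D'((0,+\infty)\times\RR)$, where
$$J(t,s)=\int_{\Phi(t,s)}^{\max\Phi(t,\cdot)}\rho_\Gamma(t,s_-(t,s,\ell))\,d\ell.$$
The maximum is taken over the component of $\Gamma$ containing $s$, and $s_-(t,s,\ell)$ is the last point before $s$ at which $\Phi(t,\cdot)=\ell$.

\textbullet\ The energy $\mathcal E(\rho(t),\xi(t))$ and the integrals $\int_\Omega\beta(\rho(t))\,dx$, $\beta\in C^1(\R)$, do not depend on $t$.

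\textbullet\ On any time interval $[0,T]$, $\rho$ is the only bounded solution of the linear equation $\dt w+u\cdot\nabla w=0$ with datum $\rho(0)$ whose trace satisfies the wall law.
\end{theorem}

Finally, we prove uniqueness for the nonlinear problem as long as the plasma meets the wall transversally.

\begin{theorem}\label{thm:unique}
Let $(\rho,\xi)$ be a solution of \eqref{syst:limit}, let $c\in\R$, and let $\Lambda$ be the support of $\rho-c$ in $[0,T]\times\Ob$. Assume that $\Lambda$ contains no point $(t,\xi_i(t))$, and that $\Phi(t,s)$ is a regular value of $\Phi(t,\cdot)$ whenever $(t,s)\in\Lambda$ and $s\in\Gamma$. Then every solution with the same initial datum coincides with $(\rho,\xi)$ on $[0,T]$. In that case the whole family converges on $[0,T]$ in Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}
For a grounded wall, that is, in case (D) with $\phi_\ext=0$, we have $\mu=0$ and the wall law is void. If $\Omega$ is simply connected, Theorem \ref{thm:main} then gives the convergence of the whole family, for all times, to the Yudovich solution \cite{yudovich} of the Euler equation with slip condition.

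For an example of the opposite situation, take the unit disc in case (F), with $\phi_\ext=x_2$ and $\rho^0=\lambda\one_{B(0,1/4)}$, where $\lambda>0$ is small. Then $u=(1,0)+O(\lambda)$. Along the trajectories constructed in Section \ref{sec:unique}, $x_2$ changes by $O(\lambda)$ per unit time and per contact with the wall, so Theorem \ref{thm:unique} applies up to times of order $1/\lambda$. The patch moves to the right, disappears into the wall near $(1,0)$, and simultaneously comes out of the wall near $(-1,0)$.
\end{remark}

\begin{remark}
Assumption \eqref{hyp:bound} is stronger than the condition $\eps^2\|\fe^0\|_{L^\infty}\to0$ of \cite{miot-19}. The latter would allow a positive fraction of the mass to lie in the boundary layer. We do not prove uniqueness for \eqref{syst:limit} without the assumptions of Theorem \ref{thm:unique}. The one concerning the vortices is of the kind used in \cite{lacave-miot}.
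\end{remark}

Theorems \ref{thm:main} and \ref{thm:structure} are proved in Section \ref{sec:main}. After the a priori estimates and the compactness, we derive the equation of the boundary layer (Proposition \ref{prop:layer}). We show that the particles of bounded kinetic energy obey a transport equation with a source, whose trace is given by the layer (Proposition \ref{prop:bulk}) and satisfies the wall law (Proposition \ref{prop:wall}). We then remove the bound on the energy together with the source. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique}.

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:structure}}\label{sec:main}

Until Subsection \ref{subsec:end} included, we work under the assumptions of Theorem \ref{thm:main}. If $N=0$, Subsection \ref{subsec:charges} may be skipped.

\subsection{First a priori estimates}

\begin{proposition}\label{prop:apriori}
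There is $r_0\in(0,1/2)$ such that the discs $B(\xi_{\eps,i}(t),8r_0)$ are disjoint and contained in $\Omega$ for all $\eps$ and $t$. Moreover, uniformly in $\eps$ and $t$,
\begin{gather*}
\iint(1+|v|^2)\fe\,dx\,dv+|\eta_\eps|+\|\rho_\eps\|_{L^2}+\Big\|\int|v|\fe\,dv\Big\|_{L^{4/3}}\leq C,\\
\|\widetilde E_\eps\|_{H^1}+\|\eps\dt\widetilde E_\eps\|_{L^{4/3}}+|\widetilde F_{\eps,i}|\leq C.
\end{gather*}
\end{proposition}

\begin{proof}
Since $\fe$ is bounded, splitting the velocity integrals at $|v|=R$ and optimizing in $R$ gives
$$\rho_\eps\leq C\Big(\int|v|^2\fe\,dv\Big)^{1/2},\qquad\int|v|\fe\,dv\leq C\Big(\int|v|^2\fe\,dv\Big)^{3/4}.$$
In particular the initial energy is bounded. Each term of the total energy is bounded below, hence each of them is bounded above. This gives the first line, and also the separation of the charges, because $G(\xi_i,\xi_j)$ and $H(\xi_i,\xi_i)$ are bounded above. The bounds for $\widetilde E_\eps$ and $\widetilde F_{\eps,i}$ follow from \eqref{ineq:elliptic} and the smoothness of $H$.

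As $\rho_\eps E_\eps$ is integrable, a radial cut-off in $v$ shows that \eqref{eq:weak} remains valid for test functions which are affine in $v$. Taking $\psi=\Psi(x)$ we get $\eps\|\rho_\eps(t)-\rho_\eps(t')\|_{(W^{1,4})'}\leq C|t-t'|$. The estimate for $\eps\dt\widetilde E_\eps$ follows from \eqref{ineq:elliptic} and from $\eps|\dot\xi_\eps|\leq C$.
\end{proof}

\subsection{Some estimates near the charges}\label{subsec:charges}

We fix $i$ and write $\xi,\eta,\gamma,L,F$ for $\xi_{\eps,i},\eta_{\eps,i},\gamma_i,L_{\eps,i},F_{\eps,i}$. The next lemma starts from the virial identity used in \cite{miot-19}. As in the moment lemmas of \cite{lions-perthame}, we keep the angular term.

\begin{lemma}\label{lemma:virial}
For $0<\delta\leq r_0$ we have
\begin{equation}\label{ineq:virial}
\int_0^T\!\!\int_{B(\xi(t),\delta)}\frac{\rho_\eps(t,x)}{|x-\xi(t)|}\,dx\,dt\leq C\Big(\frac\delta\eps\Big)^{1/4}.
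\end{equation}
Consequently, for every $r>0$,
\begin{equation}\label{eq:hot}
\lim_{\eps\to0}\int_0^T\!\!\iint_{\eps|v|\geq r}\fe|E_\eps|\,dx\,dv\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
Set $y=x-\xi$, $w=v-\eta$ and $w_\perp=w\cdot y^\perp/|y|$. Let $0\leq\vartheta\leq1$ be smooth, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,+\infty)$. For $\sigma>0$ let $A(y)=\vartheta(|y|)\,y\,(|y|^2+\sigma^2)^{-1/2}$. The function $\psi=w\cdot A(y)$ is admissible in \eqref{eq:weak}, as one sees by approximating $\eta$ in $W^{1,1}$, and
$$\eps\Le\psi=w\cdot DA\,w+A\cdot\Big(\frac{v^\perp-\gamma\eta^\perp}{\eps}+E_\eps-\gamma F\Big).$$
We have $w\cdot DA\,w\geq\vartheta\,w_\perp^2(|y|^2+\sigma^2)^{-1/2}-C|w|^2$ and $A\cdot L\geq0$. Using Proposition \ref{prop:apriori} and letting $\sigma\to0$, we obtain
\begin{equation}\label{ineq:I}
I:=\int_0^T\!\!\iint_{|y|<r_0}\fe\frac{w_\perp^2}{|y|}\leq\frac C\eps+C\int_0^T\!\!\int_{|y|<r_0}\frac{\rho_\eps}{|y|}<+\infty.
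\end{equation}
For $M>0$, let $\rho^M=\int_{|w_\perp|\leq M}\fe\,dv$. For all $R>0$ we have $\rho^M\leq CMR+R^{-2}\int|w|^2\fe\,dv$, whence $\|\rho^M\|_{L^3}\leq CM^{2/3}$. By H\"older's inequality,
\begin{equation}\label{ineq:cone}
\int_0^T\!\!\int_{|y|<\delta}\frac{\rho_\eps}{|y|}\leq CM^{2/3}\delta^{1/3}+M^{-2}I.
\end{equation}
Inserting \eqref{ineq:cone} in \eqref{ineq:I}, with $\delta=r_0$ and a large fixed $M$, we get $I\leq C/\eps$. Then \eqref{ineq:cone} with $M^2=\eps^{-3/4}\delta^{-1/4}$ gives \eqref{ineq:virial}.

The density of the particles with $\eps|v|\geq r$ is $O(\eps^2)$ in $L^1$ and bounded in $L^2$, so it is $O(\eps)$ in $L^{4/3}$. Hence $\widetilde E_\eps$ contributes $O(\eps)$ to \eqref{eq:hot}. Each $L_{\eps,i}$ contributes $O(\eps^2/\delta+(\delta/\eps)^{1/4})$, and we choose $\delta=\eps^{3/2}$.
\end{proof}

We now write a local balance of momentum for the charge and the plasma around it. As in \cite{miot-16,miot-19} we use the guiding centers, which satisfy
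\begin{equation}\label{eq:center}
\Le(x+\eps v^\perp)=E_\eps^\perp,\qquad\frac{d}{dt}\Big(\xi+\frac\eps\gamma\eta^\perp\Big)=F^\perp.
\end{equation}
Let $0<r\leq r_0$, $x_0\in\Omega$ and $|e|=1$. Let $\vartheta$ now be a cut-off function equal to $1$ on $[0,3]$ and to $0$ on $[4,+\infty)$, and set
\begin{equation}\label{def:Psi}
\Psi(x)=e\cdot(x-x_0)\,\vartheta(|x-x_0|/r).
\end{equation}

\begin{proposition}\label{prop:balance}
If $|\xi(t)-x_0|\leq r$ on $[t_0,t_1]\subset[0,T]$, then
\begin{equation}\label{eq:balance}
\Big[\int_\Omega\rho_\eps\Psi\,dx+\gamma\,e\cdot\xi\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}Q_\eps\,dt+o(1),
\end{equation}
where
$$Q_\eps=\int_\Omega\rho_\eps(E_\eps-L)^\perp\cdot\nabla\Psi\,dx+\int_\Omega\rho_\eps L^\perp\cdot(\nabla\Psi-e)\,dx+\gamma\widetilde F^\perp\cdot e.$$
For fixed $r$, the remainder tends to zero with $\eps$, uniformly in $x_0,e,t_0,t_1$. Moreover $|Q_\eps|\leq C|\ln r|^{1/2}$, with $C$ independent of $r$.
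\end{proposition}

\begin{proof}
We take $\psi=\Psi(x+\eps v^\perp)\,\vartheta(4\eps|v|/r)$, which is supported in $|x-\xi|\leq6r$. We have $\iint\fe\psi=\int\rho_\eps\Psi+O(\eps)$. If $|x-\xi|\leq r$ and $\eps|v|\leq r$, then $\nabla\Psi(x+\eps v^\perp)=e=\nabla\Psi(x)$. Hence, by \eqref{eq:center},
$$|\Le\psi-E_\eps^\perp\cdot\nabla\Psi(x)|\leq C_r|E_\eps|\big(\one_{\eps|v|\geq r/2}+\eps|v|\one_{r\leq|x-\xi|\leq6r}\big).$$
The integral of the right-hand side against $\fe$ tends to zero, by \eqref{eq:hot} and Proposition \ref{prop:apriori}. Adding the equation \eqref{eq:center} for the charge and using \eqref{def:reg}, we get \eqref{eq:balance}. Finally, $\nabla\Psi-e$ is bounded and vanishes on $B(\xi,r)$, and the $L^2$ norm of $L$ on $\Omega\setminus B(\xi,r)$ is at most $C|\ln r|^{1/2}$.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Along a subsequence, and locally uniformly in time, $\xi_\eps\to\xi$, $\rho_\eps\rightharpoonup\rho$ in $L^2(\Omega)$, $\widetilde E_\eps\to\widetilde E$ in $L^4(\Omega)$ and $\widetilde F_{\eps,i}\to\widetilde F_i$, where the limit fields are those generated by $(\rho,\xi)$. The curves $\xi_i$ are locally $3/4$-H\"older continuous.
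\end{proposition}

\begin{proof}
Let $x_0=\xi_{\eps,i}(t_0)$, and suppose that $t_1\leq T$ is the first later time at which $|\xi_{\eps,i}-x_0|=r$. We apply Proposition \ref{prop:balance} with $e$ in the direction of the displacement. Since $\|\Psi\|_{L^2}\leq Cr^2$, we find
$$\gamma_ir\leq Cr^2+C|\ln r|^{1/2}(t_1-t_0)+o(1).$$
So $t_1-t_0\geq r^{4/3}$ if $r$ is small and $\eps\leq\eps(r)$. The assertions on $\xi_\eps$ follow from Ascoli's argument.

For $\Psi\in C_c^\infty(\Omega)$ we have $\Le(\Psi+\eps v^\perp\cdot\nabla\Psi)=E_\eps^\perp\cdot\nabla\Psi+v^\perp\cdot D^2\Psi\,v$. Thus $\int\rho_\eps\Psi$ is uniformly Lipschitz, up to $O(\eps)$, on every compact time interval on which the $\xi_i$ avoid the support of $\Psi$. Any function of $L^2$ is close in $L^2$ to a function $\Psi$ that is admissible in this sense near a given time. Since $\rho_\eps$ is bounded in $L^2$, Ascoli's argument applies to $\rho_\eps$. The convergence of the fields follows, because $\nabla\GG:L^2\to L^4$ is compact.
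\end{proof}

We keep this subsequence and extract further ones without changing notation. We may assume that $\fe\rightharpoonup f$ and $\fe^0\rightharpoonup f^0$ in $L^\infty$ weak-$\ast$. We denote by $\CC\subset\R_+\times\Omega$ the union of the graphs of the $\xi_i$. By \eqref{ineq:elliptic}, the limit potential $\Phi$ has the regularity required in Definition \ref{def:wall}.

\subsection{The boundary layer}

In a collar of $\Gamma$ of width $d_0\leq r_0$, a point $x$ is determined by its distance $d$ to $\Gamma$ and by its projection $s$ on $\Gamma$. Let $\kappa$ be defined by $\partial_sn=\kappa\tau$, so that $\partial_s\tau=-\kappa n$. We set
$$z=d/\eps,\qquad a=v\cdot\tau(s),\qquad b=-v\cdot n(s).$$
Then $dx\,dv=\eps(1-\kappa d)\,ds\,dz\,da\,db$, and
\begin{equation}\label{eq:layer-coord}
\begin{aligned}
\Le s&=\frac{a}{\eps(1-\kappa d)},&\quad
\Le a&=\frac b{\eps^2}+\frac1\eps\Big(E_\eps\cdot\tau+\frac{\kappa ab}{1-\kappa d}\Big),\\
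\Le z&=\frac b{\eps^2},&
\Le b&=-\frac a{\eps^2}-\frac1\eps\Big(E_\eps\cdot n+\frac{\kappa a^2}{1-\kappa d}\Big).
\end{aligned}
\end{equation}
We introduce the height of the guiding center above the wall and the kinetic energy,
$$p=z-a,\qquad h=\tfrac12(a^2+b^2).$$
Both are unchanged by the reflection $b\mapsto-b$, and
\begin{equation}\label{eq:ph}
\Le p=-\frac1\eps\Big(E_\eps\cdot\tau+\frac{\kappa ab}{1-\kappa d}\Big),\qquad\Le h=\frac1\eps(a\,E_\eps\cdot\tau-b\,E_\eps\cdot n).
\end{equation}
Writing $a=\sqrt{2h}\cos\theta$ and $b=-\sqrt{2h}\sin\theta$, we have $dz\,da\,db=dp\,dh\,d\theta$. For $h>0$, the condition $z>0$ means that $(p,h)$ belongs to
$$\mathcal P=\{h>0,\ p>-\sqrt{2h}\}$$
and that $\theta$ belongs to $\mathcal A(p,h)=\{\sqrt{2h}\cos\theta>-p\}$. This set is an arc symmetric about $\theta=0$ if $|p|<\sqrt{2h}$ (skipping orbits), and the whole circle if $p>\sqrt{2h}$. The action is
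$$m(p,h)=\frac1{2\pi}\big|\{(a,b):\ a^2+b^2<2h,\ a>-p\}\big|.$$
It is Lipschitz on bounded sets, it equals $h$ for $p\geq\sqrt{2h}$, and
\begin{equation}\label{eq:action}
2\pi\,\partial_hm=\int_{\mathcal A}d\theta,\qquad2\pi\,\partial_pm=2(2h-p^2)_+^{1/2}=\int_{\mathcal A}a\,d\theta.
\end{equation}

Let $g_\eps(t,s,z,a,b)$ be the function $\fe$ in these variables, extended by zero for $z>d_0/\eps$. By \eqref{hyp:bound} we may assume that $g_\eps\rightharpoonup g$ in $L^\infty$ weak-$\ast$.

In the collar, $E_\eps$ is bounded in $H^1$ and converges in $L^2$. A function $U\in H^1$ of the collar satisfies
$$\|U(\cdot,d)\|_{L^2(\Gamma)}^2\leq C\|U\|_{L^2}\|U\|_{H^1},\qquad\|U(\cdot,d)-U(\cdot,0)\|_{L^2(\Gamma)}\leq Cd^{1/2}\|U\|_{H^1}.$$
Therefore
\begin{equation}\label{eq:trace-E}
E_\eps(t)|_{d=\eps z}\to E(t)|_\Gamma\quad\text{in }L^2(\Gamma),\text{ locally uniformly in }(t,z).
\end{equation}

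\begin{proposition}\label{prop:layer}
The function $g$ depends only on $(t,s,p,h)$. For every Lipschitz function $\psi$ on $\R_+\times\Gamma\times\mathcal P$, with bounded support and vanishing near $t=0$,
\begin{equation}\label{eq:layer}
\int g\,\Big(\partial_pm\,\partial_s\psi+\partial_s\Phi\,\big(\partial_hm\,\partial_p\psi-\partial_pm\,\partial_h\psi\big)\Big)\,dp\,dh\,ds\,dt=0.
\end{equation}
\end{proposition}

\begin{proof}
We first use in \eqref{eq:weak} the test function $\eps\psi(t,s,z,a,b)$, with $\psi$ smooth and compactly supported in $\{t>0,\ z>0\}$. By \eqref{eq:layer-coord} and \eqref{eq:trace-E}, we get in the limit $(b\partial_z+b\partial_a-a\partial_b)g=0$. This operator is $\partial_\theta$ in the variables $(p,h,\theta)$. Since $\mathcal A(p,h)$ is connected, $g$ does not depend on $\theta$.

Next let $\psi(t,s,p,h)$ be smooth and compactly supported in $(0,+\infty)\times\Gamma\times\R\times\R$. It satisfies the reflection condition, and $z$ is bounded on its support. So it is admissible in \eqref{eq:weak} for small $\eps$. The factor $1/\eps$ in \eqref{eq:layer-coord} and \eqref{eq:ph} is compensated by the volume element, and \eqref{eq:trace-E} yields
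$$\int g\,\Big(a\,\partial_s\psi-(E\cdot\tau+\kappa ab)\,\partial_p\psi+(a\,E\cdot\tau-b\,E\cdot n)\,\partial_h\psi\Big)\,d\theta\,dp\,dh\,ds\,dt=0.$$
The terms containing $b$ are odd in $\theta$, so they vanish upon integration. By \eqref{eq:un} and \eqref{eq:action} we obtain \eqref{eq:layer}. Since $g$ is bounded and $\partial_s\Phi$ is integrable, the case of a Lipschitz function follows by extension and mollification.
\end{proof}

\subsection{Weak formulation in the bulk}

Let $\chi\in C^\infty(\R_+)$ be supported in $[0,h_0]$. Let $\zeta$ be a smooth function such that $\zeta(p)=0$ for $p\leq\sqrt{2h_0}+1$ and $\zeta(p)=1$ for $p\geq\sqrt{2h_0}+2$. We define the bounded functions
\begin{equation*}
\rho^\chi=\int f\chi(h)\,dv,\qquad\rho^{0,\chi}=\int f^0\chi(h)\,dv,\qquad
\rho_\Gamma^\chi=2\pi\int_{\mathcal P}g\,\chi(h)\zeta'(p)\,dp\,dh.
\end{equation*}
The term of order $1/\eps$ in $\Le\chi(h)$ is removed by a corrector. Indeed, since $v^\perp\cdot E_\eps^\perp=v\cdot E_\eps$,
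\begin{equation}\label{eq:corrector}
\begin{split}
q_\eps^\chi:={}&\Le\big(\chi(h)-\eps\chi'(h)\,v\cdot E_\eps^\perp\big)\\
={}&-\chi''(h)(v\cdot E_\eps)(v\cdot E_\eps^\perp)-\chi'(h)\,v\cdot\big(\eps\dt E_\eps^\perp+(v\cdot\nabla)E_\eps^\perp\big).
\end{split}
\end{equation}
By Proposition \ref{prop:apriori}, $S_\eps^\chi=\int\fe q_\eps^\chi\,dv$ is bounded in $L^{4/3}$, for small $\eps$, on every compact subset of $(\R_+\times\Ob)\setminus\CC$. We denote by $S^\chi$ its weak limit along a subsequence. Only countably many functions $\chi$ will be needed.

\begin{proposition}\label{prop:bulk}
Green's formula \eqref{eq:green} holds for $(\rho^\chi,S^\chi,\rho^{0,\chi},\rho_\Gamma^\chi)$ and for all $\Psi\in C^1_c(\R_+\times\Ob)$ vanishing near $\CC$.
\end{proposition}

\begin{proof}
We may assume that $\Psi$ is smooth on $\R_+\times\RR$. We take
$$\psi_\eps=\zeta(p)\,\big(\chi(h)-\eps\chi'(h)\,v\cdot E_\eps^\perp\big)\,\Psi(t,x+\eps v^\perp).$$
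When $h\leq h_0$, we have $\zeta(p)=0$ for $d\leq\eps$ and $\zeta(p)=1$ for $d\geq C\eps$. We extend $\zeta(p)$ by $1$ outside the collar. For small $\eps$, the function $\psi_\eps$ vanishes near the wall and near the charges. On its support, $E_\eps$ belongs to $L^\infty(H^1)$ and $\dt E_\eps$ to $L^\infty(L^{4/3})$. Since $\fe$ is bounded, mollifying $E_\eps$ in $\psi_\eps$ shows that $\psi_\eps$ is admissible in \eqref{eq:weak}.

We let $\Le$ act on each of the three factors. By \eqref{eq:center} and the strong convergence of $E_\eps$, the last factor contributes $\iint\rho^\chi(\dt\Psi+u\cdot\nabla\Psi)$ in the limit. The middle factor contributes $\iint S^\chi\Psi$, because $q_\eps^\chi$ is bounded in $L^{4/3}$ and $\zeta(p)\neq1$ only on a strip of area $O(\eps)$. When $\Le$ acts on $\zeta(p)$, the part containing the corrector is bounded by $C\iint_{d\leq C\eps}(1+|E_\eps|^2)\,dx\,dt$, which tends to zero. By \eqref{eq:ph} and \eqref{eq:trace-E}, the other part tends to
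$$-\int g\,\chi(h)\zeta'(p)\,(E\cdot\tau+\kappa ab)\,\Psi(t,s)\,d\theta\,dp\,dh\,ds\,dt.$$
Here $\theta$ describes the whole circle, so this equals $-\iint\rho_\Gamma^\chi\Psi\,u\cdot n\,ds\,dt$. Finally $\iint\fe^0\psi_\eps(0)\to\int\rho^{0,\chi}\Psi(0)$.
\end{proof}

\subsection{Derivation of the wall law}

\begin{proposition}\label{prop:wall}
The function $\rho_\Gamma^\chi$ satisfies the wall law.
\end{proposition}

\begin{proof}
Let $k=h-m\geq0$ be the excess of the kinetic energy over the action. The vector field $V=\partial_hm\,\partial_p-\partial_pm\,\partial_h$ satisfies
$$Vm=0,\qquad Vk=-\partial_pm,\qquad Vp=\partial_hm.$$
For $\Theta\in C^1_c((0,+\infty)\times\Gamma\times\R_+)$ we apply \eqref{eq:layer} to
$$\psi=\chi(m)\,(1-\zeta(p))\,\Theta(t,s,k),$$
whose support is bounded since $h=m+k$. For $p>0$ we have $m\geq\min(h,p^2/2)$. So if $m\leq h_0$ and $p>\sqrt{2h_0}$, then $h\leq h_0$, hence $m=h$, $k=0$, $\partial_pm=0$ and $\partial_hm=1$. Therefore \eqref{eq:layer} becomes
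$$2\pi\int g\,\chi(m)\,(\partial_s\Theta-\partial_s\Phi\,\partial_k\Theta)\,\partial_pm\,dp\,dh\,ds\,dt=\int\rho_\Gamma^\chi\,\partial_s\Phi\,\Theta(t,s,0)\,ds\,dt.$$
The first integral only involves skipping orbits. For fixed $h$, the map $p\mapsto m$ is a diffeomorphism from $(-\sqrt{2h},\sqrt{2h})$ onto $(0,h)$. Hence $(m,k)\in(0,+\infty)^2$ are coordinates on the set of skipping orbits, and $\partial_pm\,dp\,dh=dm\,dk$. We define the bounded function
$$W(t,s,k)=2\pi\int_0^\infty g\,\chi(m)\,dm.$$
By separability, for almost every $t$ and for all $\Theta\in C_c^1(\Gamma\times\R_+)$,
\begin{equation}\label{eq:W}
\int_\Gamma\int_0^\infty W\,(\partial_s\Theta-\partial_s\Phi\,\partial_k\Theta)\,dk\,ds=\int_\Gamma\rho_\Gamma^\chi\,\partial_s\Phi\,\Theta(s,0)\,ds.
\end{equation}

We fix such a time and omit it. Approximating $\Phi$ in $H^1(\Gamma)$ by smooth functions, we may take $\Theta=\alpha(s)\,\omega(k+\Phi(s))$ in \eqref{eq:W}, with $\alpha\in C^1(\Gamma)$ and $\omega\in C_c^\infty(\R)$. For $\ell\in\R$, we set $W_\ell(s)=W(s,\ell-\Phi(s))$ if $\Phi(s)<\ell$, and $W_\ell(s)=0$ otherwise. By \eqref{eq:area} we get
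$$\int_\R\omega(\ell)\int_\Gamma W_\ell\,\alpha'\,ds\,d\ell=\int_\R\omega(\ell)\sum_{\Phi(s)=\ell}\operatorname{sgn}(\partial_s\Phi(s))\,\rho_\Gamma^\chi(s)\,\alpha(s)\,d\ell.$$
Letting $\alpha$ vary in a countable dense set, we infer that for almost every $\ell$,
$$\partial_sW_\ell=-\sum_{\Phi(s)=\ell}\operatorname{sgn}(\partial_s\Phi(s))\,\rho_\Gamma^\chi(s)\,\delta_s\quad\text{in }\mathcal D'(\Gamma),$$
and the level set is as in Remark \ref{rem:area}. Let $s$ be an outflow point of this level set. The function $W_\ell$ vanishes just before $s$ and jumps by $\rho_\Gamma^\chi(s)$ at $s$. It stays constant up to $\Pi(s)$, where it jumps by $-\rho_\Gamma^\chi(\Pi(s))$, and it vanishes just after. Hence $\rho_\Gamma^\chi(\Pi(s))=\rho_\Gamma^\chi(s)$. By \eqref{eq:area}, the levels that we have discarded correspond to a $\mu$-negligible set.
\end{proof}

\subsection{Renormalization}

The first part of the next lemma is a trace theorem in the manner of \cite{mischler,boyer}. The second part adapts an argument of \cite{lacave-miot}. We only use that $u=(\widetilde E+\sum L_i)^\perp$ is divergence free, that $\widetilde E\in L^\infty_\loc(\R_+,H^1(\Omega))$, and that the $\xi_i$ are locally $3/4$-H\"older curves in $\Omega$, distinct at all times.

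\begin{lemma}\label{lemma:renorm}
Let $w,w^0,w_\Gamma$ be bounded and let $S\in L^1_\loc((\R_+\times\Ob)\setminus\CC)$. Assume that \eqref{eq:green} holds for all $\Psi\in C_c^1(\R_+\times\Ob)$ vanishing near $\CC$.
\begin{enumerate}
\item For $\beta\in C^1(\R)$, the same is true of $(\beta(w),\beta'(w)S,\beta(w^0),\beta(w_\Gamma))$.
\item If $S=0$, then \eqref{eq:green} holds for all $\Psi\in C_c^1(\R_+\times\Ob)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We split $w$ by a partition of unity in $x$ and mollify each piece in $x$ at scale $\delta$. Near $\Gamma$ we use a kernel translated in an inward direction, so that for $x\in\Ob$ only interior values of $w$ are involved. Summing the pieces, we get uniformly bounded functions $w_\delta$, smooth in $x$ up to the boundary, such that $w_\delta\to w$ and $w_\delta(0)\to w^0$ in $L^1_\loc$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{diperna-lions},
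$$\dt w_\delta+u\cdot\nabla w_\delta\to S\quad\text{in }L^1_\loc((\R_+\times\Ob)\setminus\CC).$$
The classical Green formula for $(w_\delta-w_{\delta'})^2$ shows that
$$\int_0^\infty\!\!\int_\Gamma(w_\delta-w_{\delta'})^2\,\Psi\,u\cdot n\,ds\,dt\to0\quad\text{as }\delta,\delta'\to0,$$
for every test function $\Psi$. Since the $w_\delta$ are uniformly bounded, we may let $\Psi$ approximate $\one_{[0,T]}\operatorname{sgn}(u\cdot n)$ in $L^1(\mu)$. Thus the traces of $w_\delta$ converge in $L^2_\loc(\mu)$. Passing to the limit in Green's formula for $w_\delta$, we see that their limit is $w_\Gamma$. It remains to pass to the limit in Green's formula for $\beta(w_\delta)$.

(2) Let $\xi_i^\delta$ be a mollification of $\xi_i$ at the time scale $\delta^2$. Then $|\xi_i^\delta-\xi_i|\leq C\delta^{3/2}$ and $|\dot\xi_i^\delta|\leq C\delta^{-1/2}$. We multiply $\Psi$ by $\prod_i\vartheta(|x-\xi_i^\delta(t)|/\delta)$, where $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,+\infty)$. The additional terms are supported in the annuli $\delta\leq|x-\xi_i^\delta|\leq2\delta$. There, the component of $L_i^\perp$ along $x-\xi_i^\delta$ is $O(\delta^{-1/2})$. These terms are therefore bounded by $C\delta^{-1}(\delta^{-1/2}+|\widetilde E|)$. Since $\widetilde E$ is bounded in $L^4$, their integral is $O(\delta^{1/2})$.
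\end{proof}

\subsection{Proof of Theorem \ref{thm:main} completed}\label{subsec:end}

We first remove the truncation in velocity. A single cut-off would not make the source small, so we average over many dyadic ones. Let $0\leq\chi\leq1$ be equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. For $R=2^l\geq1$, set
$$\rho_{\eps,l}=\int_{R<h<2R}\fe\,dv,\qquad e_{\eps,l}(t)=R\,\|\rho_{\eps,l}(t)\|_{L^1}.$$
We have $\sum_le_{\eps,l}(t)\leq C$ and $\rho_{\eps,l}\leq CR$. Hence $\|\rho_{\eps,l}\|_{L^2}\leq Ce_{\eps,l}^{1/2}$ and $\|\rho_{\eps,l}\|_{L^4}\leq CR^{1/2}e_{\eps,l}^{1/4}$. By \eqref{eq:corrector},
$$\big|S_\eps^{\chi(\cdot/R)}\big|\leq C\rho_{\eps,l}\big(R^{-1}|E_\eps|^2+R^{-1/2}|\eps\dt E_\eps|+|\nabla E_\eps|\big).$$
By Proposition \ref{prop:apriori}, the integral in $x$ of this quantity, at a fixed distance from the charges, is at most $Ce_{\eps,l}(t)^{1/4}$. Now let
$$\chi_K=\frac1K\sum_{l=K+1}^{2K}\chi(2^{-l}\,\cdot).$$
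Since $S_\eps^\chi$ is linear in $\chi$, H\"older's inequality for the sum gives
\begin{equation}\label{eq:source}
\|S^{\chi_K}\|_{L^1(\mathcal K)}\leq C_{\mathcal K}\,K^{-1/4}\quad\text{for every compact }\mathcal K\subset(\R_+\times\Ob)\setminus\CC.
\end{equation}
Moreover, by the bound on the kinetic energy, $\rho^{\chi_K}\to\rho$ in $L^\infty(\R_+,L^1(\Omega))$ and $\rho^{0,\chi_K}\to\rho^0$ in $L^1(\Omega)$.

Let $\beta\in C^1(\R)$ be bounded, with bounded derivative. By Proposition \ref{prop:bulk} and Lemma \ref{lemma:renorm} (1), $\beta(\rho^{\chi_K})$ satisfies \eqref{eq:green} away from $\CC$, with source $\beta'(\rho^{\chi_K})S^{\chi_K}$ and trace $\beta(\rho_\Gamma^{\chi_K})$. By Proposition \ref{prop:wall} this trace satisfies the wall law. We let $K\to\infty$, using \eqref{eq:source}, Remark \ref{rem:area} and Lemma \ref{lemma:renorm} (2). We find that $\beta(\rho)$ satisfies \eqref{eq:green} for all test functions, with $S=0$, with datum $\beta(\rho^0)$, and with a bounded trace obeying the wall law.

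Taking $\Psi=\Psi(t)$ and using \eqref{eq:noflux}, we get $\int\beta(\rho(t))=\int\beta(\rho^0)$ for almost every $t$. If we choose $\beta\geq0$ vanishing exactly on $(-\infty,\|\rho^0\|_{L^\infty}]$, this gives $0\leq\rho\leq\|\rho^0\|_{L^\infty}$. If we then choose $\beta$ equal to the identity on this range, we obtain \eqref{eq:green} and the wall law for $\rho$ itself.

Since $\rho$ is weakly continuous, \eqref{eq:green} also holds from any initial time $t_0$, with datum $\rho(t_0)$. Lemma \ref{lemma:renorm} and \eqref{eq:noflux} give $\|\rho(t)\|_{L^2}=\|\rho(t_0)\|_{L^2}$ for almost every $t>t_0$. So this norm is constant, and $\rho\in C(\R_+,L^2(\Omega))$.

It remains to derive the motion of the charges. Let $\Psi$ be as in \eqref{def:Psi}, and assume that $|\xi_i-x_0|<r$ on $[t_0,t_1]$. By Proposition \ref{prop:compact}, we can pass to the limit in each term of \eqref{eq:balance}. We subtract from the result the identity $[\int\rho\Psi]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\int\rho E^\perp\cdot\nabla\Psi$, which we have just proved. By \eqref{def:reg}, this leaves
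$$\gamma_i\,e\cdot(\xi_i(t_1)-\xi_i(t_0))=\int_{t_0}^{t_1}\Big(\gamma_i\widetilde F_i-\int_\Omega\rho L_i\,dx\Big)^\perp\cdot e\,dt=\gamma_i\int_{t_0}^{t_1}F_i^\perp\cdot e\,dt.$$
As $\rho$ is bounded and continuous in $L^2$, the force $F_i$ is continuous in time. Hence $\xi_i\in C^1$ and $\dot\xi_i=F_i^\perp$. \qed

\subsection{Proof of Theorem \ref{thm:structure}}

Fix a time, a component of $\Gamma$, and a level $\ell$ in the range of $\Phi$ on this component. For almost every choice, the function equal to $\rho_\Gamma(s_-(s,\ell))$ where $\Phi(s)<\ell$, and to zero elsewhere, is piecewise constant in $s$. By the wall law, its jumps are $-\operatorname{sgn}(\partial_s\Phi)\rho_\Gamma$. Integrating in $\ell$ and using \eqref{eq:area}, we get $\partial_sJ=\rho_\Gamma\,u\cdot n$. Inserting this in \eqref{eq:green} proves the first statement.

The conservation of $\int\beta(\rho)$ follows from Lemma \ref{lemma:renorm} and \eqref{eq:noflux}. The same argument, applied with $\beta(w)=w^2$ to the difference of two solutions of the linear problem, proves the third statement.

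We turn to the energy. In the interaction between the plasma and the charges, we replace $-\ln|x-\xi_i|$ by a smooth radial function which coincides with it for $|x-\xi_i|\geq\delta$ and whose gradient is at most $C/|x-\xi_i|$. Let $\mathcal E^\delta$, $E^\delta$, $F_i^\delta$ be the resulting energy and fields. By \eqref{eq:green}, $t\mapsto\rho(t)$ is locally Lipschitz with values in the dual of $C^1(\Ob)$, while $t\mapsto\GG\rho(t)$ is continuous with values in $C^1(\Ob)$. Since $G$ is symmetric, $\mathcal E^\delta$ is locally Lipschitz in time, and for small $\delta$
$$\frac{d\mathcal E^\delta}{dt}=-\int_\Omega\rho\,E^\perp\cdot E^\delta\,dx-\int_\Gamma\rho_\Gamma\Phi\,u\cdot n\,ds-\sum_i\gamma_iF_i^\perp\cdot F_i^\delta.$$
The boundary term vanishes, because $\Phi$ also satisfies the wall law. The field $E-E^\delta$ is supported in the discs $B(\xi_i,\delta)$, where it is parallel to $L_i$. In these discs $E^\perp\cdot E^\delta=-(E-L_i)^\perp\cdot(E-E^\delta)$, so the first term is $O(\delta)$. So is the last one, since $F_i^\delta=F_i+O(\delta)$. We conclude by letting $\delta\to0$. \qed

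\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

We adapt the Lagrangian proof of Yudovich's theorem \cite{livre} to trajectories with jumps. Let $(\rho_j,\xi^j)$, $j=1,2$, be two solutions which coincide with $(\rho,\xi)$ at some time of $[0,T)$, taken as the origin. By continuity, it is enough to prove that they coincide on $[0,\delta]$ for some $\delta>0$. We set $w^0=\rho(0)-c$, $\Lambda_0=\operatorname{supp}w^0$, and $\omega(r)=r(1+\ln_+(1/r))$. The constants below do not depend on $\delta$, which will be reduced several times.

\medskip

\noindent\textbf{Trajectories.} We smooth the logarithmic singularities of the potentials $\phi_j$ in discs of a small fixed radius around the vortices. These discs stay away from $\Lambda_0\cup\Gamma$ for $t\leq\delta$. We then extend the potentials to the plane by a $C^1$ reflection across $\Gamma$, followed by a cut-off. We obtain continuous, bounded, divergence free fields $u_j$ on $[0,\delta]\times\RR$. By \eqref{ineq:kernel} they have modulus of continuity $C\omega$ in $x$, and
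\begin{equation}\label{ineq:du}
\|u_1-u_2\|_{L^\infty}\leq C\|\GG(\rho_1-\rho_2)\|_{C^1(\Ob)}+C|\xi^1-\xi^2|.
\end{equation}
Let $Y_j(t,t',\cdot)$ be the flow of $u_j$ from time $t'$ to time $t$.

The wall potentials $\Phi_j$ are continuous in time with values in $C^1(\Gamma)$. By assumption, there are thus $c_0>0$ and a neighborhood $\mathcal I\subset\R$ of $\Phi(0,\Lambda_0\cap\Gamma)$ such that
$$|\partial_s\Phi_j(t,s)|\geq c_0\quad\text{whenever }t\leq\delta\text{ and }\Phi_j(t,s)\in\mathcal I.$$
We call such points $(t,s)$ transversal. Trajectories move by at most $C\delta$. So along a trajectory passing through a transversal point, the signed distance to $\Gamma$ is monotone on $[0,\delta]$, with speed at least $c_0/2$. In particular this trajectory meets $\Gamma$ only once.

Let $x\in\Lambda_0\cap\Omega$. If $Y_j(\cdot,0,x)$ reaches $\Gamma$ before time $\delta$, it does so near $\Lambda_0\cap\Gamma$, hence at a transversal outflow point $(t_j(x),s_j(x))$. Otherwise we set $t_j(x)=+\infty$. The point $\sigma_j(x)=\Pi^j_{t_j}(s_j)$ has the same potential, so it is a transversal inflow point. We define
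$$P_j(t,x)=Y_j(t,0,x)\ \text{ if }t<t_j(x),\qquad P_j(t,x)=Y_j(t,t_j,\sigma_j)\ \text{ if }t\geq t_j(x).$$

We claim that $\rho_j(t)-c=P_j(t)_\#w^0$. For every bounded Borel function $\psi$,
$$\int_\Omega\psi(Y_j(\delta,0,x))\,dx-\int_\Omega\psi\,dx=\int_0^\delta\!\!\int_\Gamma\psi(Y_j(\delta,t,s))\,u_j\cdot n\,ds\,dt.$$
Indeed, for smooth fields and smooth $\psi$ this is the divergence theorem, and it extends to $u_j$, as an identity between measures, by uniform convergence of the flows. We apply it to sets of trajectories passing through transversal points. It shows that the crossing point maps the Lebesgue measure on such trajectories to the flux measure $\mu_j$. Now $\Pi^j$ is injective and preserves $\mu_j$, and the trajectories entering $\Omega$ were outside $\Omega$ at time $0$. So $P_j(t)$ is injective and preserves the measure, up to null sets, and $P_j(t)_\#w^0$ is bounded.

Differentiating $\Psi(t,P_j(t,x))$ and integrating against $w^0$, we see that $P_j(t)_\#w^0$ satisfies \eqref{eq:green} with $S=0$. Its trace is $w^0(x)$ at the points $(t_j(x),s_j(x))$ and $(t_j(x),\sigma_j(x))$, and zero elsewhere, so it satisfies the wall law. The claim follows from the last statement of Theorem \ref{thm:structure}.

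\medskip

\noindent\textbf{Estimates for the potentials.} We use two standard consequences of \eqref{ineq:kernel}. First, let $P,P'$ be measure preserving injections of a set $A$ into $\Omega$, with $|P-P'|\leq D$, and let $w=(P_\#-P'_\#)(w^0\one_A)$. Then
\begin{equation}\label{ineq:move}
\|\GG w\|_{L^\infty}\leq C|A|^{1/2}D,\qquad\|\nabla\GG w\|_{L^\infty}\leq C\omega(D).
\end{equation}
Indeed, when $y$ moves by at most $D$, the variations of $G(x,y)$ and $\nabla_xG(x,y)$ are bounded by $CD/r$ and $C\min(1/r,D/r^2)$ respectively, where $r$ is the distance from $x$ to the nearer of the two points. Second, if $w$ is bounded and supported within distance $D$ of $\Gamma$, then
\begin{equation}\label{ineq:strip}
\|\GG w\|_{L^\infty}\leq CD,\qquad\|\nabla\GG w\|_{L^\infty}\leq C\omega(D).
\end{equation}
Between two times $t$ and $t'$, a trajectory either moves by at most $C|t-t'|$, or jumps and remains within that distance of $\Gamma$. Hence
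\begin{equation}\label{ineq:lip}
\|\Phi_j(t)-\Phi_j(t')\|_{L^\infty}\leq C|t-t'|.
\end{equation}

We now define
\begin{align*}
D_0(t)&=\sup_{t'\leq t}\Big(\|Y_1(t',0,\cdot)-Y_2(t',0,\cdot)\|_{L^\infty}+|\xi^1(t')-\xi^2(t')|\Big),\\
D_1(t)&=\sup\big\{|P_1(t',x)-P_2(t',x)|:\ \max(t_1(x),t_2(x))\leq t'\leq t\big\},
\end{align*}
with $\sup\emptyset=0$, and $D=D_0+D_1$. At time $t$ there are three kinds of points $x$. If neither trajectory has jumped, then $|P_1-P_2|\leq D_0$. If both have jumped, then $|P_1-P_2|\leq D_1$, and these points form a set of measure at most $C\delta$. Suppose finally that $t_1(x)\leq t<t_2(x)$, or conversely. Then $Y_1(t,0,x)$ lies outside $\Omega$, at distance at least $c_0(t-t_1)/2$, while $Y_2(t,0,x)$ lies inside. So $t-t_1\leq CD_0(t)$, and both $P_1$ and $P_2$ are within distance $CD_0(t)$ of $\Gamma$. By \eqref{ineq:du}, \eqref{ineq:move} and \eqref{ineq:strip},
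\begin{equation}\label{ineq:fields}
\begin{gathered}
\|\Phi_1(t)-\Phi_2(t)\|_{L^\infty}\leq CD_0(t)+C\delta^{1/2}D_1(t),\\
\|u_1(t)-u_2(t)\|_{L^\infty}+|\dot\xi^1(t)-\dot\xi^2(t)|\leq C\omega(D(t)).
\end{gathered}
\end{equation}

\medskip

\noindent\textbf{Conclusion.} By \eqref{ineq:fields}, we have $D_0(t)\leq C\int_0^t\omega(D)\,dt'$. To estimate $D_1$, consider $x$ such that, say, $t_1\leq t_2\leq t$. As above, $t_2-t_1+|s_1-s_2|\leq CD_0(t)$. The functions $\Phi_j(t_j,\cdot)$ are $C^1$-close to $\Phi(0,\cdot)$, and the levels $\Phi_j(t_j,s_j)$ are uniformly regular. The points of the corresponding level sets thus keep their cyclic order, and they depend in a Lipschitz way on the level and on the function, in the uniform norm. Together with \eqref{ineq:lip} and \eqref{ineq:fields}, this gives
$$|\sigma_1-\sigma_2|\leq C\|\Phi_1(t_1)-\Phi_2(t_2)\|_{L^\infty}+C|s_1-s_2|\leq CD_0(t)+C\delta^{1/2}D_1(t).$$
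The same bound holds for $|P_1(t_2,x)-P_2(t_2,x)|$. Integrating the equations of the trajectories from $t_2$ onwards, we get
$$D_1(t)\leq CD_0(t)+C\delta^{1/2}D_1(t)+C\int_0^t\omega(D)\,dt'.$$
For small $\delta$ it follows that $D(t)\leq C\int_0^t\omega(D)\,dt'$. By Osgood's lemma, $D=0$ on $[0,\delta]$. Hence $\xi^1=\xi^2$ and $P_1=P_2$, and so $\rho_1=\rho_2$. \qed

\end{document}
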